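\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks

\newcommand{\F}{\mathscr F}
\newcommand{\W}{\mathcal W}
\newcommand{\hf}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\kh}{\kappa_H}
\newcommand{\kg}{\kappa_G}
\newcommand{\vfi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\vr}{\varrho}
\renewcommand{\S}{\Sigma}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Axial symmetry of global minimizers for two-phase membranes with free volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the J\"ulicher--Lipowsky model of a two-phase vesicle with freely adapting volume and no spontaneous curvature. Bending energy plus line tension is minimized over families of immersed spheres with prescribed phase areas, and no symmetry is imposed on the surfaces or on the phases. If the phases have the same elastic moduli, we prove that global minimizers exist for every line tension and every area fraction. Each of them is either a pair of round spheres or an embedded surface of revolution with one circular interface, and the latter is uniquely determined by the length of that interface. For different bending rigidities we prove axial symmetry above an explicit line tension, when the stiffer phase consists of simply connected domains. The proofs rest on a symmetrization for the Willmore energy, which also gives the sharp lower bound for the Willmore energy of a sphere containing a region of given area and perimeter.
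\end{abstract}

\noindent\textbf{Keywords:} Helfrich functional, Willmore energy, multiphase membranes, global minimizers, symmetrization, uniqueness.
\medskip

\noindent\textbf{AMS subject classification:} 49Q10, 53A05 (35B06, 49Q20, 92C10).

\section{Introduction and main result}

A membrane made of several lipid species can separate into two fluid phases, $A$ and $B$. The interface between them carries a line tension, and the membrane can shorten the interface by bending: a domain bulges out and eventually forms a bud, attached to the rest of the vesicle by a narrow neck. This mechanism was proposed in \cite{Lip}, analyzed in \cite{JL93,JL96}, and observed in \cite{BHW}.

In the absence of spontaneous curvature, the energy of a closed surface $\S$ with phase indicator $\vfi$ is
\begin{equation}\label{eq:F}
\F(\S,\vfi)=\int_\S\Big(\frac{\kh(\vfi)}2H^2+\kg K\Big)\,dS+\s\hf^1(\Gamma).
\end{equation}
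Here $H$ is the sum of the principal curvatures and $K$ is their product. The function $\vfi$ equals $1$ on phase $A$ and $0$ on phase $B$, the bending rigidity $\kh(\vfi)$ equals $\kh^i$ on phase $i$, $\kg$ is the Gaussian rigidity, $\Gamma$ is the interface, and $\s>0$ is the line tension.

We prove that, when the areas of the phases are fixed, the volume is free and $\kh^A=\kh^B$, every global minimizer of \eqref{eq:F} is axisymmetric and has at most one interface.
\medskip

Axial symmetry has so far been an assumption in this theory. The phase diagrams of J\"ulicher and Lipowsky \cite{JL93,JL96}, for free as well as for fixed volume, are computed among surfaces of revolution. Choksi, Morandotti and Veneroni \cite{CMV}, building on \cite{CV}, proved that minimizers exist in the axisymmetric class, with phase-dependent parameters and a volume constraint. They pointed out that non-axisymmetric surfaces would need a different method. Helmers \cite{Hel} derived the sharp interface model from a phase field model in the axisymmetric class. Without symmetry, Brazda, Lussardi and Stefanelli \cite{BLS} obtained minimizers as curvature varifolds; see also \cite{MoS} for a single phase, \cite{OR} for diffuse interfaces, and \cite{BGN} for computations. These existence results do not determine the shape of the minimizers. We know of no earlier result showing that non-spherical global minimizers of \eqref{eq:F} are axisymmetric, or that they are unique; on the uniqueness question for membrane models see \cite{YC}. The difficulty is that the energy is of second order, so that reflections and the classical rearrangements create creases of infinite energy.

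\subsection{Two-phase vesicles without symmetry}

\paragraph{i) Surfaces.} A \emph{sphere} $\S$ is given by a conformal immersion $f\in W^{2,2}(\Sp;\R^3)$ in the sense of \cite{KL}: in every holomorphic chart the induced metric is $e^{2u}|dz|^2$ with $u$ locally bounded. Up to reparametrization this includes all $C^2$ immersions, and all $C^1$ immersions with square integrable curvature. Self-intersections are allowed. The Willmore energy is
$$\W(\S)=\frac14\int_\S H^2\,dS .$$

\paragraph{ii) Phases.} A \emph{phase} is a function $\vfi\in BV(\Sp;\{0,1\})$. Areas and the length $\hf^1(\Gamma)=\int e^u\,d|D\vfi|$ are measured in the induced metric. A \emph{disc} is a Jordan domain in $\Sp$ with rectifiable boundary. We say that phase $A$ \emph{consists of rafts} if $\{\vfi=1\}$ is a finite union of discs with disjoint closures.

\paragraph{iii) Parameters.} We fix $\kh^A\ge\kh^B>0$, $\kg\in\R$, and the phase areas $\Pi_A,\Pi_B>0$. We set
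$$R_i=\Big(\frac{\Pi_i}{4\pi}\Big)^{1/2},\qquad L_0=\Big(\frac{4\pi\Pi_A\Pi_B}{\Pi_A+\Pi_B}\Big)^{1/2}.$$
Thus $L_0$ is the length of a circle that divides a round sphere into caps of areas $\Pi_A$ and $\Pi_B$.

\begin{defi}
$\mathcal S$ is the set of finite families of couples $(\S,\vfi)$ whose phases have total areas $\Pi_A$ and $\Pi_B$. The energy of a family is the sum of the energies of its members. $\mathcal S_1\subset\mathcal S$ is the set of single couples, and $\mathcal S_r\subset\mathcal S_1$ is the set of those in which phase $A$ consists of rafts.
\end{defi}

We identify a couple with an embedded two-phase surface if, up to a rigid motion, $f$ is a homeomorphism onto that surface and respects the phases almost everywhere. On a surface of revolution, $k_1$ and $k_2$ denote the principal curvatures along the meridians and along the parallels.

\paragraph{iv) Main results.} The first result is a sharp geometric inequality.

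\begin{theo}\label{th:ineq}
For every $L\in(0,L_0)$ there is a couple $(\S_L,\vfi_L)\in\mathcal S_1$ with interface length $L$ such that
$$\W(\S)\ge\W(\S_L)\qquad\text{for all }(\S,\vfi)\in\mathcal S_1\text{ with }\hf^1(\Gamma)\le L ,$$
with equality only if $(\S,\vfi)=(\S_L,\vfi_L)$. The surface $\S_L$ is an embedded surface of revolution of class $C^{2,1}$. Its interface is one parallel circle, it is smooth away from this circle, and $|k_1|<k_2$ away from the poles. The function $w(L):=\W(\S_L)$ is strictly decreasing, takes values in $(4\pi,8\pi)$, and tends to $8\pi$ as $L\to0$.
\end{theo}

This reduces the minimization of \eqref{eq:F} to the choice of the number $L$.

\begin{theo}\label{th:main}
Let $\kh^A=\kh^B=\kh$ and $\s>0$.
\begin{itemize}
\item[(i)] Let $\kg/\kh\in(-2,0)$. Then the energy has a minimizer in $\mathcal S$. Every minimizer is either one of the couples $(\S_L,\vfi_L)$ or a pair of round single-phase spheres. There is $\s_c\in(0,\infty)$ such that only the first alternative occurs for $\s<\s_c$ and only the second for $\s>\s_c$. For all but countably many $\s$, the minimizer is unique up to rigid motions of its components.
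\item[(ii)] If $\kg/\kh\in(-2,\frac\pi2-2)$, then (i) remains true when closed orientable surfaces of every genus are admitted.
\item[(iii)] For any $\kg\in\R$, the infimum of $\F$ over $\mathcal S_1$ equals its infimum over the couples $(\S_L,\vfi_L)$, and every minimizer in $\mathcal S_1$ is one of these couples. A minimizer exists if $\s<\s_*:=\sup_L 2\kh(8\pi-w(L))/L$.
\end{itemize}
\end{theo}

The range of $\kg/\kh$ in (i) is the coercivity range of \cite{CMV}. For different bending rigidities we prove the following.

\begin{theo}\label{th:diff}
Let $\kh^A\ge\kh^B$ and
\begin{equation}\label{eq:sigma0}
\s>\frac{4(\kh^A-\kh^B)}{R_A}.
\end{equation}
Then every minimizer of $\F$ in $\mathcal S_r$ is an embedded surface of revolution whose interface is one parallel circle. The infimum is at most $8\pi(\kh^A+\kh^B)+4\pi\kg$, and it is attained whenever it is smaller than this value.
\end{theo}

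The value in the last sentence is the energy of a complete bud. Comparison with a round sphere shows that the infimum is smaller at least for $\s<8\pi(\kh^A\Pi_B+\kh^B\Pi_A)/((\Pi_A+\Pi_B)L_0)$.

\subsection{Structure of the proof and plan of the paper}

A counting argument first selects one Jordan curve from the interface. This curve divides $\S$ into two discs, and we symmetrize them separately.

On a disc, let $v$ be the Dirichlet potential of the Gaussian curvature, and let $\omega(t)$ be the total curvature of $\{v>t\}$. The number $\omega(t)$ has two meanings. It is the flux of $\nabla v$ through $\{v=t\}$, and so the isoperimetric inequality in the flat metric obtained by removing the factor $e^{2v}$ bounds the area of the disc from above. It is also the area enclosed by the Gauss image of $\{v=t\}$, and so the isoperimetric inequality on $\Sp$ bounds the Willmore energy from below. After $\omega$ is replaced by a suitable envelope, both bounds are attained by one surface of revolution. The two resulting caps are joined by pieces of catenoids, which cost no energy.

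This leaves a one-dimensional problem in which the phase areas are only bounded from below. Its Euler--Lagrange equation shows that both area constraints are active. It becomes convex when the isoperimetric ratio of the polar caps is taken as the independent variable, which gives uniqueness.

Section \ref{sec:prel} fixes the notation and recalls the classical results that we use. Section \ref{sec:sym} contains the symmetrization. Section \ref{sec:min} solves the one-dimensional problem and ends with the proofs of the theorems.

\subsection{Discussion}

\paragraph{Origin of the tools.} The upper bound for the area is the rearrangement argument used for Bol's inequality by Bandle \cite{Ban} and Suzuki \cite{Suz}, in the spirit of Talenti \cite{Tal}. Applying an isoperimetric inequality to the images of the level curves of a potential is the idea behind Topping's proof of the optimal Wente inequality \cite{Top}. The isoperimetric inequality for spherical curves with multiplicities is due to Weiner \cite{Wei}. It was applied to the Gauss map, in order to bound bending energies from below, in \cite{Olb} and \cite{KMP}. A lower bound for the length of closed geodesics in terms of $\W$ is proved in \cite{MRS}. What is added here is that the two estimates can be made sharp simultaneously, along a whole family of non-explicit surfaces, and that this survives the gluing and the area constraints.

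\paragraph{Different moduli.} Some restriction such as \eqref{eq:sigma0} is to be expected, since computations with different rigidities and small line tension find ground states with many domains \cite{GGL}. We do not claim that \eqref{eq:sigma0} is optimal.

\paragraph{What is not covered.} The problem of \cite{CMV} also has a volume constraint, spontaneous curvatures, and a phase-dependent Gaussian rigidity. We do not treat these. In particular, our symmetrization does not control the enclosed volume. For the problem with fixed volume, Theorem \ref{th:main} gives axial symmetry only when the prescribed volume is that of a free minimizer.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

The letters $i,j$ denote the two different phases. For $E\subset\Sp$ we write $|E|=\int_EdS$ and $\W(E)=\frac14\int_EH^2dS$. For a disc $D$ with boundary length $|\partial D|$ we set
$$q(D)=\frac{|\partial D|^2}{4\pi|D|}.$$

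We use the following facts on conformal $W^{2,2}$ immersions; see \cite{MS}, \cite{Hel2} and \cite[Section 2]{KL}. The Gauss map $\nu$ belongs to $W^{1,2}$, and $K\,dS$ is the pull-back under $\nu$ of the area form of $\Sp$. In a chart, $u\in C^0\cap W^{1,2}_{\rm loc}\cap W^{2,1}_{\rm loc}$ and $-\Delta u=Ke^{2u}$. For a sphere, $\int K\,dS=4\pi$ and $\W\ge4\pi$, with equality only if the sphere is round.

\subsection{Parametrization}

\begin{defi}
A \emph{cap} is a $1$-Lipschitz function $s:(-\infty,0]\to\R$ with $s(-\infty)=-\infty$ and $\int\sech^2s\,d\tau<\infty$. A \emph{profile} is a pair of caps $s=(s_A,s_B)$ with $s_A(0)+s_B(0)=0$.
\end{defi}

With a cap we associate
$$\psi=2\arctan e^s,\qquad \chi=\cos\psi=-\tanh s,\qquad r(\tau)=\exp\int_0^\tau\chi ,$$
so that $\sin\psi=\sech s$ and $\psi'=s'\sin\psi$. The cap generates the surface
$$X(\tau,\theta)=\Big(r\cos\theta,\ r\sin\theta,\ \int_0^\tau r\sin\psi\Big),$$
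which is bounded by the unit circle. Its metric is $r^2(d\tau^2+d\theta^2)$, and
$$k_1=\psi'/r,\qquad k_2=\sin\psi/r,\qquad s'=k_1/k_2 .$$
Since $1-\chi$ is integrable, the conformal factor $re^{-\tau}$ in the coordinate $z=e^{\tau+i\theta}$ is bounded above and away from zero. Hence $X$ is Lipschitz in $z$ with $\Delta X\in L^2$, and so it is a conformal $W^{2,2}$ immersion across the pole. Its Willmore energy is
\begin{equation}\label{eq:Wcap}
\W(s)=\frac\pi2\int_{-\infty}^0(\psi'+\sin\psi)^2d\tau=\pi(1-\chi(0))+\frac\pi2\int_{-\infty}^0(\psi'^2+\sin^2\psi)\,d\tau .
\end{equation}
From $(\psi'+\sin\psi)^2\ge4\psi'\sin\psi$ we get
\begin{equation}\label{eq:Wlow}
\W(s)\ge2\pi(1+\tanh s(\tau))\qquad\text{for all }\tau\le0 .
\end{equation}
Let
$$a(\tau)=2\int_{-\infty}^\tau r^2,\qquad \vr=\frac{r^2}{a},\qquad q(s)=\vr(0)=\frac1{a(0)}.$$
The area of the cap is $\pi a(0)$, so $q(s)$ is its isoperimetric ratio. We have
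\begin{equation}\label{eq:rho}
\vr'=2\vr(\chi-\vr),\qquad\vr(-\infty)=1,\qquad \vr\le1,
\end{equation}
the last because $(a-r^2)'=2r^2(1-\chi)\ge0$. The \emph{spherical cap with parameter} $\e\in(0,1)$ is the cap with $s'\equiv1$ and $\chi(0)=2\e-1$. It has $q=\e$ and $\W=4\pi(1-\e)$.

Given a profile, we place its two caps on opposite sides of the plane of their common boundary. They fit together into an embedded sphere, with the Lipschitz angle function equal to $\psi_A(\tau)$ for $\tau\le0$ and to $\pi-\psi_B(-\tau)$ for $\tau\ge0$. Spherical caps with parameters $\e$ and $1-\e$ form a round sphere.

\begin{lemma}[Gluing]\label{lem:glue}
Let $s_A,s_B$ be caps with $\chi_A(0)+\chi_B(0)\le0$. Then there is a profile $\tilde s$ with $\W(\tilde s_i)=\W(s_i)$ and $q(\tilde s_i)\le q(s_i)$ for $i=A,B$. Either $\tilde s=s$, or one of its caps has slope $-1$ on an interval.
\end{lemma}

\begin{proof}
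A cap with $s(0)>0$ can be prolonged with slope $-1$, that is, by a piece of catenoid, to any end value in $[0,s(0)]$; we then translate $\tau$. This leaves $\W$ unchanged. It lowers $q$ by \eqref{eq:rho}, because $\chi\le0$ on the added piece. The hypothesis says that $s_A(0)+s_B(0)\ge0$. If both end values are nonnegative, we bring both to $0$. If $s_j(0)<0$, we bring $s_i(0)$ to $-s_j(0)$.
\end{proof}

\subsection{Isoperimetric inequalities and sets of finite perimeter}

\begin{theo}[Carleman \cite{Car}, see \cite{Vuk}]\label{th:car}
Let $D\subset\mathbb C$ be a Jordan domain with rectifiable boundary. Let $h\in C^0(\overline D)$ be harmonic in $D$, and let $F$ be holomorphic with $|F'|=e^h$. Then
$$4\pi\int_De^{2h}\le\Big(\int_{\partial D}e^h\Big)^2 .$$
Equality holds only if $F$ extends to a homeomorphism of $\overline D$ onto a closed round disc.
\end{theo}

The same inequality holds for every set $G\subset\subset D$ of finite perimeter:
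\begin{equation}\label{eq:flatiso}
4\pi\int_Ge^{2h}\le\Big(\int_{\partial^*G}e^h\Big)^2 .
\end{equation}
Indeed, the multiplicity function $n$ of $F|_G$ is integer-valued, has integral $\int_Ge^{2h}$, and has total variation at most $\int_{\partial^*G}e^h$. Moreover $4\pi\int n\le4\pi\int n^2\le|Dn|(\mathbb C)^2$.

\begin{theo}[Brothers--Ziemer \cite{BZ}]\label{th:bz}
Let $0\le v\in W^{1,2}(\R^2)$ have compact support, and let $v^\sharp$ be its symmetric decreasing rearrangement. If $\int|\nabla v|^2=\int|\nabla v^\sharp|^2$ and $\nabla v^\sharp\ne0$ a.e.\ in $\{0<v^\sharp<\sup v\}$, then $v$ is a translate of $v^\sharp$.
\end{theo}

\begin{theo}[{\cite[4.2.25]{Fed}}; see also \cite{ACMM}]\label{th:fed}
The oriented boundary of a set of finite perimeter in $\Sp$ is a finite or countable sum of oriented rectifiable Jordan curves, and its perimeter measure is the sum of their length measures.
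\end{theo}

Finally, let $I:[0,1]\to[0,\infty)$ be continuous and concave with $I(0)=I(1)=0$, and extend it $1$-periodically. Then
\begin{equation}\label{eq:subadd}
I\Big(\sum_km_k\Big)\le\sum_kI(m_k)
\end{equation}
for every convergent series of real numbers. By continuity and periodicity it suffices to consider two terms $m_1,m_2\in[0,1]$. If $m_1+m_2\le1$, the inequality follows from concavity. Otherwise we apply this case to $I(1-\cdot)$ and the numbers $1-m_1$, $1-m_2$.

\section{Symmetrization}\label{sec:sym}

Let $\S$ be a sphere and $D$ a disc, and scale $\S$ so that $|\partial D|=2\pi$. Choose a stereographic coordinate in which $D$ is bounded. Let $h$ be the harmonic function in $D$ with the boundary values of $u$, and let $v=u-h$. Then
$$v\in C^0(\overline D)\cap W^{1,2}_0(D)\cap W^{2,1}_{\rm loc}(D),\qquad-\Delta v=Ke^{2u}.$$
Let $M=\max v\ge0$, and for $t\ge0$ set
$$\Omega_t=\{v>t\},\qquad y(t)=1-\frac1{4\pi}\int_{\Omega_t}K\,dS,\qquad b(t)=\int_{\Omega_t}e^{2h}.$$
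Integrals without $dS$ are taken with respect to Lebesgue measure in the chart. Since $v\in W^{2,1}_{\rm loc}$, we have $K=0$ a.e.\ on each level set of $v$. Hence $y$ is continuous and of bounded variation, $4\pi\,dy$ is the image of $K\,dS$ under $v$, and $y=1$ on $[M,\infty)$.

Let $e_1,e_2$ be a measurable orthonormal frame of $\S$ with $dv(e_2)=0$, and let $m_{11},m_{12},m_{22}$ be the entries of the second fundamental form in this frame.

\begin{lemma}[Fundamental estimate]\label{lem:fund}
The following hold.
\begin{itemize}
\item[(i)] On $(0,\infty)$, the image of the measure $|\nabla v|^2$ under $v$ is $4\pi(1-y)\,dt$. In particular $y\le1$. Moreover $\int_DK\,dS\le4\pi(1-y(0))$.
\item[(ii)] $b(0)\le\int_De^{2h}\le\pi$, and for $0\le t<M$
$$b(t)\le b(0)\exp\Big(-\int_0^t\frac{dt'}{1-y(t')}\Big).$$
\item[(iii)] For every Borel function $\alpha:(0,\infty)\to[0,1]$,
\begin{align*}
\W(\Omega_0)\ge{}&4\pi\int_0^M\big(\alpha\,dy+\alpha(1-\alpha)y_+\,dt\big)\\
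&+\int_{\Omega_0}\Big[\big(\tfrac12H-\alpha(v)m_{22}\big)^2+\alpha(v)^2m_{12}^2\Big]dS .
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a Lipschitz function $\eta$ with $\eta(0)=0$ we have
$$\int_D\eta'(v)|\nabla v|^2=\int_D\eta(v)K\,dS .$$
If $\eta$ vanishes on $(-\infty,0]$, the right-hand side equals $4\pi\int_0^\infty\eta'(1-y)\,dt$, which proves the first claim. Taking $\eta(t)=-\min\{t_-/\e,1\}$ and letting $\e\to0$ gives $\int_{\{v<0\}}K\,dS\le0$. Since $K=0$ a.e.\ on $\{v=0\}$, the last claim follows.

(ii) The first claim is Theorem \ref{th:car}. Apply the coarea formula and the Cauchy--Schwarz inequality on $\{t<v\le t+\delta\}$, and let $\delta\to0$. With (i) and \eqref{eq:flatiso} we obtain, for a.e.\ $t\in(0,M)$,
$$4\pi b(t)\le\Big(\int_{\partial^*\Omega_t}e^h\Big)^2\le-4\pi(1-y(t))\,b'(t).$$
Since $b>0$ on $[0,M)$, we have $y<1$ and $(\log b)'\le-1/(1-y)$ a.e.\ there. This can be integrated because $\log b$ is nonincreasing.

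(iii) We have $|d\nu(e_2)|^2=m_{12}^2+m_{22}^2$, and expanding the squares gives the identity
\begin{equation}\label{eq:pointwise}
\tfrac14H^2=\alpha K+\alpha(1-\alpha)|d\nu(e_2)|^2+\big(\tfrac12H-\alpha m_{22}\big)^2+\alpha^2m_{12}^2 .
\end{equation}
Consider the images under $v$ of the measures $|dv||d\nu(e_2)|\,dS$ and $|d\nu(e_2)|^2dS$, where norms refer to the induced metric. Let $\ell(t)$ and $g(t)$ be the densities of their absolutely continuous parts. In view of \eqref{eq:pointwise}, it suffices to show that $g\ge4\pi y_+$ a.e.\ in $(0,M)$. By (i) and the Cauchy--Schwarz inequality, $\ell^2\le4\pi(1-y)g$. So it is enough to prove that
\begin{equation}\label{eq:gauss}
\ell(t)\ge4\pi\sqrt{y(t)(1-y(t))}\qquad\text{for a.e.\ $t\in(0,M)$ with $y(t)>0$}.
\end{equation}

By the area formula there is an integer-valued function $n_t\in L^1(\Sp)$, the degree of $\nu$ on $\Omega_t$, such that $\int_{\Sp}n_t\zeta=\int_{\Omega_t}\zeta(\nu)K\,dS$ for all bounded Borel $\zeta$. Let $\beta$ be a smooth $1$-form on $\Sp$ with $|\beta|\le1$, and let $\eta_\delta=\min\{(v-t)_+/\delta,1\}$, which has compact support in $D$. Since $\nu\in W^{1,2}$, we have $d(\nu^*\beta)=\nu^*d\beta$ weakly, and therefore
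$$\int_D\eta_\delta\,\nu^*d\beta=-\int_Dd\eta_\delta\wedge\nu^*\beta\le\frac1\delta\int_{\{t<v<t+\delta\}}|dv||d\nu(e_2)|\,dS .$$
Letting $\delta\to0$ shows that, for a.e.\ $t$, the function $n_t$ has total variation at most $\ell(t)$.

Let $4\pi m_k$ be the area of $\{n_t\ge k\}$. Then
$$1-y(t)=\frac1{4\pi}\int_{\Sp}n_t=\sum_{k\ge1}m_k+\sum_{k\le0}(m_k-1).$$
The isoperimetric profile of $\Sp$, in terms of the area fraction, is $I(m)=4\pi\sqrt{m(1-m)}$. The coarea formula and \eqref{eq:subadd} give $\ell(t)\ge\sum_kI(m_k)\ge I(1-y(t))$, which is \eqref{eq:gauss}.
\end{proof}

\subsection{Symmetrization of a disc}

\begin{prop}\label{prop:disc}
Suppose that $M>0$ and $\min y>0$. Then there is a cap $s$ with
$$\W(s)\le\W(D),\qquad q(s)\le q(D),\qquad\chi(0)\le2y(0)-1 .$$
If the first two inequalities are equalities and $s'>-1$ a.e., then $f$ maps $\overline D$ homeomorphically onto a surface congruent to the one generated by $s$.
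\end{prop}

\begin{proof}
\emph{Step 1: the cap.} For $t\ge0$ define
$$Y(t)=\min_{0\le t'\le M}y(t')e^{|t-t'|}.$$
Then $Y>0$, $\log Y$ is $1$-Lipschitz, and $Y\le y$ on $[0,M]$. If $Y(t_0)=1$ for some $t_0<M$, then $1-y(t)\le|t-t_0|$ on $[0,M]$. Lemma \ref{lem:fund}(ii) would give $b=0$ on $(t_0,M)$, which is false. So $Y<1$ on $[0,M)$. For $t\ge M$ we have $Y(t)=Y(M)e^{t-M}$. Let $\tilde M\ge M$ be the point where $Y$ reaches $1$.

Since $1-Y(t)\le\tilde M-t$, the function
$$\tau(t)=-\int_0^t\frac{dt'}{2(1-Y(t'))}$$
is a decreasing bijection from $[0,\tilde M)$ onto $(-\infty,0]$. We define $s$ by $\chi(\tau(t))=2Y(t)-1$, that is, $s=\frac12\log\frac{1-Y}Y$. Then
$$s'(\tau)=\frac{Y'(t)}{Y(t)}\in[-1,1],\qquad \sin^2\psi\,|d\tau|=2Y\,dt,\qquad r=e^{\tau+t}.$$
Hence $s$ is a cap, and $\chi(0)\le2y(0)-1$. With $\alpha=\frac12(1+Y'/Y)\in[0,1]$, formula \eqref{eq:Wcap} becomes
\begin{equation}\label{eq:Wt}
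\W(s)=4\pi\int_0^{\tilde M}\alpha^2Y\,dt=4\pi\int_0^{\tilde M}\big(\alpha Y'+\alpha(1-\alpha)Y\big)dt .
\end{equation}

\emph{Step 2: the area.} By Lemma \ref{lem:fund}(ii) and $Y\le y$, we have $b(t)\le\pi e^{2\tau(t)}$ for $t<M$. Therefore
\begin{equation}\label{eq:area}
\begin{split}
|D|=\int_De^{2v}e^{2h}&\le\int_De^{2h}+\int_0^M2e^{2t}b(t)\,dt\\
&\le\pi+\pi\int_0^{\tilde M}2e^{2t+2\tau(t)}dt=2\pi\int_{-\infty}^0r^2d\tau ,
\end{split}
\end{equation}
where the last step is an integration by parts. Both boundaries have length $2\pi$, so $q(s)\le q(D)$.

\emph{Step 3: the energy.} The function $Z=y-Y$ is continuous, nonnegative and of bounded variation on $[0,\tilde M]$, and $Z(\tilde M)=0$. Consider a component of $\{Z>0\}$, with endpoints $t_1<t_2$. For $t$ in this component, the minimum defining $Y(t)$ is attained at a point $t'$ with $Z(t')=0$, and $Y=y(t')e^{|\cdot-t'|}$ between $t'$ and $t$. Hence there is $t_*\in[t_1,t_2]$ such that $\alpha=1$ on $(t_1,t_*)$ and $\alpha=0$ on $(t_*,t_2)$. Moreover, $t_*>t_1$ is possible only if $Z(t_1)=0$. It follows that
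$$\int_{t_1}^{t_2}\alpha\,dZ=Z(t_*)-Z(t_1)\ge0 .$$
By the coarea formula, $|dZ|$ does not charge $\{Z=0\}$. Thus $\int_0^{\tilde M}\alpha\,dZ\ge0$. On $(M,\tilde M)$ we have $dy=0$ and $\alpha=1$. Using \eqref{eq:Wt}, we conclude that
$$4\pi\int_0^M\big(\alpha\,dy+\alpha(1-\alpha)y\,dt\big)=4\pi\int_0^{\tilde M}\big(\alpha\,dy+\alpha(1-\alpha)y\,dt\big)\ge\W(s).$$
Lemma \ref{lem:fund}(iii) now gives $\W(D)\ge\W(s)$.

\emph{Step 4: equality.} Equality in \eqref{eq:area} forces $\int_De^{2h}=\pi$, $\tilde M=M$, and $b(t)=\pi e^{2\tau(t)}$ a.e. By Lemma \ref{lem:fund}(ii), then also $Y=y$. By Theorem \ref{th:car} we may take $F$ as coordinate, so that $D$ is the unit disc, $h=0$ and $u=v$.

Now $v>0$ a.e., and the rearrangement of $v$ is $v^\sharp(z)=t(\log|z|)$, where $t(\cdot)$ is the inverse of $\tau(\cdot)$. Its gradient does not vanish for $0<|z|<1$, and
$$\int|\nabla v^\sharp|^2=2\pi\int_{-\infty}^0\Big(\frac{dt}{d\tau}\Big)^2d\tau=4\pi\int_0^M(1-y)\,dt=\int|\nabla v|^2 .$$
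By Theorem \ref{th:bz}, $v=v^\sharp$. So in the coordinates $z=e^{\tau+i\theta}$ the induced metric is $r^2(d\tau^2+d\theta^2)$, and we may take $e_1=\partial_\tau f/r$, $e_2=\partial_\theta f/r$.

Since $\W(s)=\W(D)$, the last integral in Lemma \ref{lem:fund}(iii) vanishes. As $\alpha=\frac12(1+s')>0$ a.e., this means that $m_{12}=0$ and $m_{11}=s'm_{22}$. With $\lambda=rm_{22}$, the frame satisfies
\begin{gather*}
de_1=\chi e_2\,d\theta+s'\lambda\nu\,d\tau,\qquad de_2=(\lambda\nu-\chi e_1)\,d\theta,\\
d\nu=-s'\lambda e_1\,d\tau-\lambda e_2\,d\theta .
\end{gather*}
The frame is bounded and locally of class $W^{1,2}$, so the Gauss and Codazzi equations hold in the sense of distributions:
$$s'\lambda^2=s'\sin^2\psi,\qquad\partial_\tau\lambda=\chi s'\lambda,\qquad\partial_\theta(s'\lambda)=0 .$$
The second equation gives $\lambda=c(\theta)\sin\psi$. Since $s'\not\equiv0$, the other two give $c\equiv1$ or $c\equiv-1$. Replacing $\nu$ by $-\nu$ if necessary, the frame solves the same linear system as the frame of $X$. The two frames therefore differ by a constant orthogonal matrix, and $f$ and $X$ differ by an isometry of $\R^3$.
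\end{proof}

\subsection{Symmetrization of a sphere}

From now on $\kappa_A,\kappa_B>0$ are given weights, and for a profile we write
$$E(s)=\kappa_A\W(s_A)+\kappa_B\W(s_B).$$

\begin{prop}\label{prop:sphere}
Let a rectifiable Jordan curve divide a sphere $\S$ into discs $D_A$ and $D_B$. Then there is a profile $s$ with
$$E(s)\le\kappa_A\W(D_A)+\kappa_B\W(D_B),\qquad q(s_i)\le q(D_i)\quad(i=A,B).$$
If all three are equalities and $s_i'>-1$ a.e.\ for $i=A,B$, then $(\S,1_{D_A})$ is, up to a dilation, the two-phase surface generated by $s$.
\end{prop}

\begin{proof}
Let $y_i,M_i$ be the data of $D_i$. Since $\int K\,dS=4\pi$, Lemma \ref{lem:fund}(i) gives
\begin{equation}\label{eq:ysum}
y_A(0)+y_B(0)\le1 .
\end{equation}
Call $D_i$ \emph{large} if $y_i(t_0)\le0$ for some $t_0$. In that case Lemma \ref{lem:fund}(iii) with $\alpha=1_{(t_0,\infty)}$ gives $\W(D_i)\ge4\pi$. If $M_i=0$, then $y_i(0)=1$, so $D_j$ is large by \eqref{eq:ysum}. There are thus three cases.

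\emph{(a) Neither disc is large.} Proposition \ref{prop:disc} gives two caps. They satisfy $\chi_A(0)+\chi_B(0)\le0$ by \eqref{eq:ysum}, and we apply Lemma \ref{lem:glue}.

\emph{(b) Some disc is large, and $M_A,M_B>0$.} We replace each large disc by a spherical cap with a small parameter $\e$. For the remaining disc, if there is one, we use Proposition \ref{prop:disc}. For small $\e$, Lemma \ref{lem:glue} applies and the inequalities for $q$ hold. The inequality for $E$ is strict, since $4\pi(1-\e)<4\pi$.

\emph{(c) $M_i=0$ for some $i$.} Then $v\le0$ in $D_i$, so $q(D_i)\ge1$ by Theorem \ref{th:car}. Moreover $\kappa_i\W(D_i)+\kappa_j\W(D_j)>4\pi\kappa_j$. Indeed, otherwise $\W(D_i)=0$ and $\W(\S)=4\pi$, so that $\S$ would be a round sphere with $H=0$ on $D_i$. We let $s_i$ and $s_j$ be the spherical caps with parameters $1-\e$ and $\e$. For small $\e$ all inequalities hold strictly.

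Under the hypotheses of the last statement we are therefore in case (a), no catenoid has been added, and equality holds in Proposition \ref{prop:disc} for both discs. So $f(\overline D_A)$ and $f(\overline D_B)$ are congruent to the two caps. They have the same boundary circle, hence the same axis. By the divergence theorem, the integral of $\Delta_\S f$ over $D_i$ is $2\pi\sin\psi_i(0)$ times the unit vector pointing from the pole of $f(D_i)$ to the center of this circle. The two integrals add up to zero, because $f\in W^{2,2}(\Sp)$. So the caps lie on opposite sides of the plane of the circle.
\end{proof}

\subsection{Reduction to one interface}

\begin{lemma}\label{lem:select}
Let $(\S,\vfi)\in\mathcal S_1$. There is a rectifiable Jordan curve dividing $\S$ into discs $D_A,D_B$ with
$$q(D_i)\le\frac{\hf^1(\Gamma)^2}{4\pi\Pi_i},\qquad i=A,B .$$
Both inequalities are strict unless $\vfi=1_{D_A}$ a.e. If phase $A$ consists of rafts, $D_A$ can be chosen to be one of the rafts.
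\end{lemma}

\begin{proof}
Let $C_k$ be the curves given by Theorem \ref{th:fed}, and let $L_k$ be their lengths in $\S$, so that $\sum_kL_k=\hf^1(\Gamma)$. Let $G_k$ be the disc whose oriented boundary is $C_k$. In the case of rafts we take for $G_k$ the rafts themselves. Put $\e_k=1$ if $G_k$ covers more than half of the round sphere $\Sp$, and $\e_k=0$ otherwise. By the isoperimetric inequality, $\sum_k(1_{G_k}-\e_k)$ converges in $L^1$. The sum has the same derivative as $\vfi$, so it differs from $\vfi$ by an integer constant. With $m=\Pi_A/|\S|$ and $m_k=|G_k|/|\S|$, we get
$$m\equiv\sum_k(m_k-\e_k)\pmod1 .$$
We apply \eqref{eq:subadd} to the tent function
$$I(m')=\min\Big\{\frac{m'}m,\frac{1-m'}{1-m}\Big\}$$
and obtain $\sum_kI(m_k)\ge1$. Hence there is an index $k$ with $L_k^2\le I(m_k)\sum_lL_l^2$. Let $D_A=G_k$, and let $D_B$ be the complementary disc. Since $|D_i|\ge I(m_k)\Pi_i$, we have $q(D_i)\le\sum_lL_l^2/(4\pi\Pi_i)$. Finally $\sum_lL_l^2<\hf^1(\Gamma)^2$ unless there is only one curve.
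\end{proof}

\section{Existence and uniqueness of minimizers}\label{sec:min}

For $Q=(Q_A,Q_B)$ with $Q_i>0$ we consider the problem
\begin{equation}\label{eq:P}
\min\big\{E(s):\ s\text{ a profile},\ q(s_A)\le Q_A,\ q(s_B)\le Q_B\big\}.\tag{$P_Q$}
\end{equation}
It has competitors, as we see by gluing two spherical caps with small parameters. By Proposition \ref{prop:sphere}, a solution also minimizes the weighted energy among all spheres divided into two discs with $q(D_i)\le Q_i$.

\subsection{Compactness}

\begin{lemma}\label{lem:comp}
Let $s^n$ be profiles with $E(s^n)$ bounded and $s^n_A,s^n_B\le S$ for a constant $S$. Then a subsequence converges locally uniformly to a profile $s$, with $q(s_i^n)\to q(s_i)$ and $\W(s_i)\le\liminf\W(s^n_i)$. Moreover, for any sequence of caps with $q\to0$ we have $\liminf\W\ge4\pi$.
\end{lemma}

\begin{proof}
Let $s$ be a cap with $s\le S$ and $\W(s)\le\Lambda$. By \eqref{eq:Wcap}, $\int\sech^2s\le2\Lambda/\pi$, so the measure of $\{s\ge-1\}$ is bounded in terms of $S$ and $\Lambda$. Outside this set $\chi\ge\tanh1$. Therefore
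\begin{equation}\label{eq:decay}
r(\tau)\le C(S,\Lambda)\,e^{\tau\tanh1}.
\end{equation}
Since $|s_i^n(0)|\le S$, the Arzel\`a--Ascoli theorem gives a limit. Each component of the limit is $1$-Lipschitz and bounded above, and has $\int\sech^2s_i<\infty$. Hence it tends to $-\infty$ and is a cap. The convergence of $q$ follows from \eqref{eq:decay} by dominated convergence, and the lower semicontinuity of $\W$ from the weak convergence of $\psi'$.

If $q\to0$ along a sequence of caps with bounded energy, then $\sup s\to\infty$ by \eqref{eq:decay}. Then \eqref{eq:Wlow} gives the last claim.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $0<\delta<1$ and let $s$ be a profile with $q(s_j)\le1-\delta$. Then there is a profile $\tilde s$ with
$$\W(\tilde s_j)\le\W(s_j),\quad q(\tilde s_j)\le q(s_j),\quad\W(\tilde s_i)=4\pi-2\pi\delta,\quad q(\tilde s_i)\le\delta .$$
\end{lemma}

\begin{proof}
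Let $\tau_0$ be the first point at which $\vr_j(\tau_0)=q(s_j)$. There $\vr_j'\le0$, so $\chi_j(\tau_0)\le q(s_j)\le1-\delta$ by \eqref{eq:rho}. We truncate $s_j$ at $\tau_0$. By Lemma \ref{lem:glue}, we can glue the truncated cap to the spherical cap with parameter $\delta/2$, for which $\chi(0)=\delta-1$.
\end{proof}

\begin{prop}\label{prop:exist}
If $Q_A,Q_B<1$, then \eqref{eq:P} has a solution. Every solution satisfies $\W(s_i)\le4\pi-2\pi\delta$, where $\delta=\min\{Q_A,Q_B,1-Q_A,1-Q_B\}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:replace}, every minimizing sequence has $\limsup\W(s^n_i)\le4\pi-2\pi\delta$. By \eqref{eq:Wlow}, the caps $s_i^n$ are then uniformly bounded above, and Lemma \ref{lem:comp} applies.
\end{proof}

\subsection{The Euler--Lagrange equation}

\begin{prop}\label{prop:EL}
Let $s$ solve \eqref{eq:P}. There are $\mu_A,\mu_B\ge0$, with $\mu_i=0$ unless $q(s_i)=Q_i$, such that on the cap $s_i$
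\begin{gather}
\psi''=(\chi-\mu_ia)\sin\psi,\label{eq:EL}\\
(1-s'^2)\sin^2\psi=2\mu_ia\,(\vr-\chi),\label{eq:first}
\end{gather}
and
\begin{equation}\label{eq:junction}
\kappa_A(1+s_A'(0))=\kappa_B(1+s_B'(0)).
\end{equation}
On $(-\infty,0]$ we have $s_i'>-1$. If $\mu_i=0$ then $s_i'\equiv1$, and if $\mu_i>0$ then $s_i'<1$. The generated surface is smooth away from the interface.
\end{prop}

\begin{proof}
We perturb $\psi_A,\psi_B$ by smooth functions $\xi_A,\xi_B$ with bounded support and $\xi_A(0)+\xi_B(0)=0$. The perturbed surfaces are spheres. By Proposition \ref{prop:sphere} we can compare with them, even though they may violate the condition $|s'|\le1$. On each cap the first variations are
\begin{equation}\label{eq:var}
\delta\W=\pi\int(\psi'+\sin\psi)(\xi'+\chi\xi)\,d\tau,\qquad\delta\frac1q=2\int a\sin\psi\,\xi\,d\tau .
\end{equation}
The differentials of the two constraints $1/q(s_i)\ge1/Q_i$ are linearly independent. The Lagrange multiplier rule gives \eqref{eq:EL} and \eqref{eq:junction}, with $\mu_i\ge0$ and $\mu_i=0$ if the constraint is inactive.

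By \eqref{eq:EL}, we have $(\sin^2\psi-\psi'^2)'=-2\mu_ia\chi'=2\mu_i(r^2-a\chi)'$. All these quantities vanish at $-\infty$, and \eqref{eq:first} follows. Equation \eqref{eq:EL} also gives
\begin{equation}\label{eq:mono}
H'=-\mu_iak_2,\qquad\big(r^2(k_2-k_1)\big)'=\mu_iar\sin\psi ,
\end{equation}
and $r^2(k_2-k_1)=r(\sin\psi-\psi')$ vanishes at $-\infty$. So $s_i'\equiv1$ if $\mu_i=0$, and $s_i'<1$ if $\mu_i>0$.

The function $H=(1+s')k_2$ is nonnegative and nonincreasing on each cap. If it vanishes somewhere, then it vanishes at $\tau=0$ on that cap, and by \eqref{eq:junction} on the other cap too. Then $\mu_A,\mu_B>0$, and \eqref{eq:first} gives $\chi_i(0)=q(s_i)>0$ for both $i$. This contradicts $\chi_A(0)+\chi_B(0)=0$. Hence $s_i'>-1$.

Away from the poles, smoothness follows from \eqref{eq:EL}. Near a pole, $r$ is comparable to $e^\tau$ and $a$ to $e^{2\tau}$, so \eqref{eq:mono} shows that $k_1$ and $k_2$ are bounded. Using $k_2'=\chi(k_1-k_2)$, \eqref{eq:mono} and \eqref{eq:first}, we compute
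$$\Delta_\S H=r^{-2}H''=-\tfrac12H(H^2-4K)-\mu_iH .$$
Both $H$ and the right-hand side are bounded, so this equation holds across the pole. Elliptic regularity, applied alternately to it and to $\Delta X=H\,\partial_1X\times\partial_2X$, gives smoothness.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:uniq}
Let $\kappa_A=\kappa_B$ and $Q_A+Q_B<1$. Then \eqref{eq:P} has exactly one solution. It satisfies $q(s_i)=Q_i$ and $|s_i'|<1$, and it generates a surface of class $C^{2,1}$.
\end{prop}

\begin{proof}
Let $s$ be a solution. By \eqref{eq:junction}, $s_A'(0)=s_B'(0)$. So the angle function of the glued surface is $C^{1,1}$ near the interface, and the surface is $C^{2,1}$. If $\mu_i=0$, then $s_j'(0)=s_i'(0)=1$, hence $\mu_j=0$. The surface is then a round sphere, and $1=q(s_A)+q(s_B)\le Q_A+Q_B$, a contradiction. Thus $\mu_A,\mu_B>0$, both constraints are active, and $|s_i'|<1$.

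By \eqref{eq:first}, $\chi<\vr$. By \eqref{eq:rho}, $\vr$ therefore decreases strictly from $1$ to $Q_i$ along the cap $s_i$. We take $\vr$ as the independent variable and denote $d/d\vr$ by a dot. Let
$$N(\vr,\chi)=\frac{1-\chi^2}{2\vr(\vr-\chi)}=\frac1{2\vr}\Big(\frac{1-\vr^2}{\vr-\chi}+\vr+\chi\Big).$$
For $0<\vr<1$ this is positive and strictly convex in $\chi\in(-1,\vr)$. Writing $p=s'$, we have $\dot\chi=pN$. Since the boundary terms in \eqref{eq:Wcap} add up to $2\pi$,
\begin{equation}\label{eq:Wrho}
\W(s_A)+\W(s_B)=2\pi+\frac\pi2\sum_{i}\int_{Q_i}^1\Big(\frac{\dot\chi_i^2}{N}+N\Big)d\vr .
\end{equation}
Equations \eqref{eq:EL} and \eqref{eq:first} give
$$p'=\chi(1-p^2)-\mu_ia=(1-p^2)\Big(\chi-\frac{1-\chi^2}{2(\vr-\chi)}\Big),$$
which by \eqref{eq:rho} is the same as $2\dot p=(1-p^2)\partial_\chi N$.

Let $\tilde s$ be another solution, and let $\tilde N=N(\vr,\tilde\chi)$. We have $\dot{\tilde\chi}^2/\tilde N\ge2p\dot{\tilde\chi}-p^2\tilde N$, and the corresponding inequality for $\chi$ is an equality. By convexity,
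\begin{align*}
\Big(\frac{\dot{\tilde\chi}^2}{\tilde N}+\tilde N\Big)-\Big(\frac{\dot\chi^2}N+N\Big)&\ge2p(\dot{\tilde\chi}-\dot\chi)+(1-p^2)(\tilde N-N)\\
&\ge\frac d{d\vr}\big[2p(\tilde\chi-\chi)\big],
\end{align*}
and the last inequality is strict wherever $\tilde\chi\ne\chi$. We integrate and sum over the two caps. The boundary terms vanish at $\vr=1$, where $\chi$ and $\tilde\chi$ tend to $1$. At $\vr=Q_i$ they cancel, because $p_A=p_B$ and $\chi_A+\chi_B=\tilde\chi_A+\tilde\chi_B=0$ there. The two solutions have the same energy, so \eqref{eq:Wrho} forces $\tilde\chi_i=\chi_i$ as functions of $\vr$. Finally, \eqref{eq:rho} and $\vr(0)=Q_i$ determine $\tau$ as a function of $\vr$. Hence $\tilde s=s$.
\end{proof}

\subsection{Proof of Theorem \ref{th:ineq}}

Take $\kappa_A=\kappa_B=1$ and $Q_i=L^2/(4\pi\Pi_i)$. The condition $L<L_0$ is equivalent to $Q_A+Q_B<1$. Let $(\S_L,\vfi_L)$ be the surface generated by the solution of \eqref{eq:P}, dilated so that its interface has length $L$. Since $q(s_i)=Q_i$, its phases have areas $\Pi_A$ and $\Pi_B$. Its shape and regularity are given by Propositions \ref{prop:EL} and \ref{prop:uniq}.

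Let $(\S,\vfi)\in\mathcal S_1$ with $\hf^1(\Gamma)\le L$. Lemma \ref{lem:select} and Proposition \ref{prop:sphere} give discs $D_i$ and a profile $s$ with
$$q(s_i)\le q(D_i)\le\frac{\hf^1(\Gamma)^2}{4\pi\Pi_i}\le Q_i,\qquad \W(\S_L)\le E(s)\le\W(\S).$$
This proves the inequality. If $\W(\S)=\W(\S_L)$, then $s$ is the solution of \eqref{eq:P}, so $q(s_i)=Q_i$ and $|s_i'|<1$. All the inequalities above are then equalities. Lemma \ref{lem:select} gives $\vfi=1_{D_A}$, and Proposition \ref{prop:sphere} gives $(\S,\vfi)=(\S_L,\vfi_L)$.

The equality statement implies that $w$ is strictly decreasing. We have $w>4\pi$ because $\S_L$ is not round, $w<8\pi$ by Proposition \ref{prop:exist}, and $w(0+)=8\pi$ by the last claim of Lemma \ref{lem:comp}.\qed

\subsection{Proof of Theorem \ref{th:main}}

Let $(\S_{L_0},\vfi_{L_0})$ be the round sphere divided by a circle, and put $w(L_0)=4\pi$. By Proposition \ref{prop:exist}, \eqref{eq:Wlow} and Lemma \ref{lem:comp}, $w$ is lower semicontinuous on $(0,L_0]$. Define
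$$G_\s(L)=\F(\S_L,\vfi_L)=2\kh w(L)+4\pi\kg+\s L .$$
For $(\S,\vfi)\in\mathcal S_1$ and $L=\min\{\hf^1(\Gamma),L_0\}$ we have $\F(\S,\vfi)\ge G_\s(L)$, with equality only for $(\S_L,\vfi_L)$. For $L<L_0$ this is Theorem \ref{th:ineq}. For $L=L_0$ it follows from $\W\ge4\pi$ and the isoperimetric inequality on the round sphere.

The point $L_0$ never minimizes $G_\s$. Indeed, perturb both angle functions of the round sphere by $\e\xi$, where $0\le\xi\in C_c^\infty(-\infty,0)$ and $\xi\not\equiv0$. By \eqref{eq:var}, both isoperimetric ratios decrease at first order in $\e$, while $\W=4\pi+O(\e^2)$. By Proposition \ref{prop:sphere}, $w(L_0-\e)=4\pi+O(\e^2)$.

Since $G_\s(0+)=16\pi\kh+4\pi\kg$, the infimum of $G_\s$ is attained whenever it is smaller than this number, that is, whenever $\s<\s_*$. This proves (iii).

For (i), every couple has energy at least $F_0=8\pi\kh+4\pi\kg>0$, with equality only for a round single-phase sphere. Hence a family with two or more members has energy at least $2F_0$, with equality only for two round spheres, one of each phase. Since $\kg<0$, we have $G_\s(0+)>2F_0$. So the infimum over $\mathcal S$ equals $\min\{2F_0,\inf G_\s\}$, it is attained, and the minimizers are as stated. The threshold is
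$$\s_c=\sup_{0<L\le L_0}\frac{2\kh(8\pi-w(L))+4\pi\kg}L .$$
The numerator is bounded, negative for small $L$, and equal to $F_0$ at $L_0$, so $0<\s_c<\infty$. The function $\s\mapsto\inf G_\s$ is concave, and every minimizing $L$ is a supergradient of it. Hence there is at most one such $L$, except for countably many $\s$. This proves (i).

For (ii), a closed orientable surface of positive genus has $\W\ge2\pi^2$ by \cite{MN,LY}. This bound extends to conformal $W^{2,2}$ immersions by approximation \cite[Section 2]{KL}. Such a surface also has $\kg\int K\,dS\ge0$, so its energy is at least $4\pi^2\kh$. This exceeds $2F_0$ when $\kg/\kh<\frac\pi2-2$. All other components have positive energy, so no minimizer contains such a surface.\qed

\subsection{Proof of Theorem \ref{th:diff}}

We drop the constant $4\pi\kg$ from the energy and take $\kappa_i=2\kh^i$. Then \eqref{eq:sigma0} implies
\begin{equation}\label{eq:both}
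\s R_i>2(\kappa_i-\kappa_j)\qquad\text{for }i=A\text{ and for }i=B .
\end{equation}
For a profile $s$ define
$$L(s)=\max_i\big(4\pi\Pi_i\,q(s_i)\big)^{1/2},\qquad J(s)=E(s)+\s L(s),\qquad J_0=\inf J .$$
When dilated to interface length $L(s)$, the surface generated by $s$ has energy $J(s)$. Its phase areas are at least $\Pi_A$ and $\Pi_B$, with equality for at least one phase. Conversely, by Proposition \ref{prop:sphere}, every sphere divided into two discs of areas at least $\Pi_A$ and $\Pi_B$ has energy at least $J_0$.
\smallskip

\emph{Step 1: a minimizer of $J$ has both phase areas exact.} Suppose that the dilated surface has $|D_i|=\Pi_i$ and $|D_j|>\Pi_j$. Let its interface be the circle $\{x_3=0,\ |x|=\rho\}$, of length $L$, with $D_i$ in $\{x_3>0\}$. Let $\bar x_3$ be the mean value of $x_3$ on $D_i$. The vector field
$$V(x)=x_3\,x-\tfrac12(|x|^2-\rho^2)(0,0,1)$$
vanishes on the interface and satisfies $DV+DV^T=2x_3\,\mathrm{Id}$. Its flow is conformal, so it preserves $L$ and the integral of $\frac14H^2-K$ over each disc. The derivative of $|D_i|$ along the flow is $2\Pi_i\bar x_3$. The derivative of $\int_{D_i}K\,dS$ is
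$$-\int_{D_i}\Delta_\S x_3\,dS=L\sin\psi_i(0),$$
and that of $\int_{D_j}K\,dS$ is the opposite. We compose the flow with the dilation that restores $|D_i|$, which changes $L$ at the rate $-L\bar x_3$. For small times of either sign the area of $D_j$ stays larger than $\Pi_j$. Minimality therefore gives
\begin{equation}\label{eq:mob}
\s\bar x_3=(\kappa_i-\kappa_j)\sin\psi_i(0).
\end{equation}

We claim that $\bar x_3\ge\frac12R_i\sin\psi_i(0)$; then \eqref{eq:mob} contradicts \eqref{eq:both}. The claim is scale invariant, so we prove it for the undilated cap, where $R_i$ is replaced by $R=\frac12\sqrt{a(0)}$. By Fubini's theorem,
$$\bar x_3=\frac1{a(0)}\int_{-\infty}^0ar\sin\psi\,d\tau=\frac1{2a(0)}\int_{-\infty}^0k_2\,aa'\,d\tau\ge R^2\inf k_2 .$$
Since $k_2'=\chi(k_1-k_2)$ and $k_1\le k_2$, the curvature $k_2$ is nonincreasing where $\chi>0$ and nondecreasing where $\chi<0$. Starting from any point, move to the right if $\chi>0$ and to the left if $\chi<0$. Without increasing $k_2$, we reach a point where $\chi=0$ or $\tau=0$. There $\sin\psi\ge\sin\psi(0)$, and $r\le2R$ by \eqref{eq:rho}. Hence $\inf k_2\ge\sin\psi(0)/(2R)$, which proves the claim.
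\smallskip

\emph{Step 2: $J$ has a minimizer if $J_0<4\pi(\kappa_A+\kappa_B)$.} Let $s^n$ be a minimizing sequence. By the last claim of Lemma \ref{lem:comp}, $\liminf L(s^n)>0$. By the same lemma, it suffices to exclude that $\sup s_i^n\to\infty$ along a subsequence. In that case $\liminf\W(s_i^n)\ge4\pi$ by \eqref{eq:Wlow}, and we may assume that $q(s_j^n)$ converges.

If its limit is smaller than $1$, then Lemma \ref{lem:replace} with a small fixed $\delta$ lowers $E(s^n)$ by a fixed amount without increasing $L(s^n)$. This is impossible. If the limit is $1$, then $J_0\ge4\pi\kappa_i+4\pi\s R_j$. But the round sphere whose caps $s_i,s_j$ have parameters $\e,1-\e$ satisfies, for small $\e$,
$$J=4\pi\kappa_i+4\pi\e(\kappa_j-\kappa_i)+4\pi\s R_j\sqrt{1-\e}.$$
By \eqref{eq:both} this is smaller than $4\pi\kappa_i+4\pi\s R_j$, again a contradiction.
\smallskip

\emph{Step 3: conclusion.} Let $(\S,\vfi)\in\mathcal S_r$, and let $D_A$ be the raft selected by Lemma \ref{lem:select}. Since $\kappa_A\ge\kappa_B$, the bending energy of $(\S,\vfi)$ is at least $\kappa_A\W(D_A)+\kappa_B\W(D_B)$. The profile $s$ given by Proposition \ref{prop:sphere} therefore satisfies
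\begin{equation}\label{eq:chain}
L(s)\le\hf^1(\Gamma),\qquad J_0\le J(s)\le\F(\S,\vfi).
\end{equation}
By Proposition \ref{prop:exist}, each phase of $(\S_L,\vfi_L)$ has Willmore energy less than $4\pi$. Letting $L\to0$ gives $\inf_{\mathcal S_r}\F\le4\pi(\kappa_A+\kappa_B)$. Together with Steps 1 and 2, this shows that $\inf_{\mathcal S_r}\F=J_0$, and that the infimum is attained if it is smaller than $4\pi(\kappa_A+\kappa_B)$.

If $(\S,\vfi)$ is a minimizer, then $s$ minimizes $J$ and equality holds throughout \eqref{eq:chain}. By Step 1, $q(s_i)=\hf^1(\Gamma)^2/(4\pi\Pi_i)$ for both $i$. Hence $q(s_i)=q(D_i)$, and $\vfi=1_{D_A}$ by Lemma \ref{lem:select}. Moreover, $s$ solves \eqref{eq:P} with $Q_i=q(s_i)$, so $s_i'>-1$ by Proposition \ref{prop:EL}. By Proposition \ref{prop:sphere}, $(\S,\vfi)$ is a dilation of the surface of revolution generated by $s$.\qed

\end{document}
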